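\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\asdimB}{\operatorname{asdim}_{\mathrm{B}}}
\let\defn\textbf

\begin{document}

\title{Commuting functions with unbounded fibers and hyperfiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that countably many commuting countable-to-one Borel functions generate a hyperfinite equivalence relation, provided that all but one of them are bounded-to-one. Nothing further is assumed about the fibers of the remaining function, nor about freeness. More generally, that function may be replaced by a countable-to-one action of any submonoid $P$ of a countable locally nilpotent group $\Gamma$ with $P \cup P^{-1} = \Gamma$, such as the nonnegative rationals or a half-space in $\Z^d$. The proof rests on a criterion for finite Borel asymptotic dimension of graphs whose edges are labeled by elements of a nilpotent group. The case of two arbitrary commuting countable-to-one functions is not settled here.
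\end{abstract}

\section{Introduction}

This paper concerns the equivalence relations generated by families of commuting Borel functions on a standard Borel space $X$.

A Borel equivalence relation is \defn{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes, and \defn{hypersmooth} if it is an increasing union of smooth ones. The two notions agree for relations with countable classes. Dougherty--Jackson--Kechris \cite{DJK} proved that any single Borel function generates a hypersmooth relation, and it is a well-known problem whether this extends to commuting families; see \cite{SWY,Wan}. Bursics--Imolay-Kocsis--Lyons--Vidny\'anszky \cite{BILV} recently showed that it does not extend in general. What remains is the countable case: \emph{do commuting countable-to-one Borel functions always generate a hyperfinite equivalence relation?} As noted in \cite[\S8.1]{BILV}, a counterexample would separate hyperfiniteness from measure-hyperfiniteness.

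The answer is positive for commuting bijections, by Gao--Jackson \cite{GJ}. Shinko--Weilacher--Yu \cite{SWY} extended this to countable families of \defn{bounded-to-one} functions, meaning that each function has a finite bound on the sizes of its fibers; see also \cite{Wan} for finite families. Without such bounds, there are sufficient conditions in terms of marker sets \cite{GHZ}, and a reduction of the non-free part to actions with fewer generators \cite{Str}.

In Section~\ref{sec:comm}, we remove the bound from one of the functions. This gives a common generalization of the theorem of \cite{SWY} and the countable case of the theorem of \cite{DJK}.

\begin{theorem}
\label{thm:intro-one}
Let $f, g_0, g_1, \dotsc : X \to X$ be pairwise commuting Borel functions, where $f$ is countable-to-one and each $g_i$ is bounded-to-one. Then the equivalence relation they generate is hyperfinite.
\end{theorem}

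As far as we know, this is new already for a countable-to-one function commuting with a single Borel automorphism. The proof uses little about the powers of $f$ except that they are linearly ordered by divisibility, and so it also handles certain families containing infinitely many independent functions with unbounded fibers. We call a submonoid $P$ of a group $\Gamma$ \defn{total} if $P \cup P^{-1} = \Gamma$.

\begin{theorem}
\label{thm:intro-total}
Let $\Gamma$ be a countable group whose finitely generated subgroups are virtually nilpotent, $P \subseteq \Gamma$ be a total submonoid, and $M$ be a countable commutative monoid. Suppose $P \times M$ acts on $X$ by Borel functions, with each element of $P$ countable-to-one and each element of $M$ bounded-to-one. Then the equivalence relation generated by the action is hyperfinite.
\end{theorem}

Theorem~\ref{thm:intro-one} is the case $P = \N \subseteq \Z$. Taking $M$ trivial, we get that \emph{every} countable-to-one Borel action of $\Q_{\ge 0}$, of $(\Z + \sqrt2\,\Z)_{\ge 0}$, or of $\Z^d \times \N$ generates a hyperfinite relation. The case $P = \Gamma$ with $M$ trivial is the known theorem on group actions of \cite{SS,CJMST}. We stress that we do not solve the general problem: the monoid $\N^2$ is not total in $\Z^2$, and Remark~\ref{rmk:fail} shows where the method breaks down for it.

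The graph of a single finite-to-one function can have infinite Borel asymptotic dimension. Thus we cannot exhaust the equivalence relation by the graphs of finite subfamilies, as one would in the bounded-to-one case. Instead, we restrict the unbounded functions to Borel sets on which they are bounded-to-one. The price is that we are left with partial functions, and commuting partial bounded-to-one functions need not generate a hyperfinite relation, as Oyakawa \cite{Oya} has shown.

To deal with this, we begin in Section~\ref{sec:volt} with a general criterion, Theorem~\ref{thm:volt}. Roughly, if the edges of a Borel graph are labeled by generators of a nilpotent group, and the pieces of the associated covering graph lying over the ball of radius $L$ do not grow like a tower in $L$, then the graph has finite Borel asymptotic dimension. This may be seen as a Borel counterpart of a special case of the Hurewicz theorem for asymptotic dimension \cite{BD}. The idea of simulating a local algorithm for $\Z^d$ inside a commuting family comes from an argument of Naryshkin--Shinko--Weilacher--Yu presented in \cite[\S3]{Wan}, where the simulation takes place along forward orbits; see \cite{Ber} for the general connection between local algorithms and Borel constructions. We simulate on the pieces of the covering graph instead. The number of colors then grows with the size of the region being simulated, and we need Cole--Vishkin color reduction \cite{CV} to keep the algorithm inside that region.

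The local algorithm, which is standard, is described in the appendix.

\section{Voltage graphs and Borel asymptotic dimension}
\label{sec:volt}

Let $G$ be a locally finite Borel graph on a standard Borel space $X$, equipped with its path metric. Following \cite{CJMST}, we write $\asdimB(G) \le n$ if for every $r \ge 1$, there is a Borel equivalence relation on $X$ whose classes have uniformly bounded diameter, and such that every ball of radius $r$ meets at most $n+1$ classes. The least such $n$ is the \defn{Borel asymptotic dimension} of $G$. We will use the following case of \cite[Theorem~1.10]{CJMST}:

\begin{theorem}[Conley--Jackson--Marks--Seward--Tucker-Drob]
\label{thm:union}
Let $G_0 \subseteq G_1 \subseteq \dotsb$ be locally finite Borel graphs on $X$, each of finite Borel asymptotic dimension. Then the connectedness relation of $\bigcup_k G_k$ is hyperfinite.
\end{theorem}

Let $Q$ be a group with a finite generating set $\Sigma$. We write $|v|$ for the word length of $v \in Q$ with respect to $\Sigma \cup \Sigma^{-1}$, and put
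\[
d(v,w) := |v^{-1}w|, \qquad W_L := \{v \in Q \mid |v| \le L\}.
\]
If $Q$ is virtually nilpotent, then $|W_L|$ lies between two positive constant multiples of a fixed power of $L+1$, by the theorem of Bass and Guivarc'h \cite{Bas,Gui}. In particular,
\begin{equation}
\label{eq:doubling}
D := \sup_{r \ge 1} \frac{|W_{3r}|}{|W_{\lfloor r/2 \rfloor}|} < \infty.
\end{equation}

Borrowing terminology from \cite{GT}, we define a \defn{Borel voltage graph} on $X$ over $(Q,\Sigma)$ to be a family of Borel relations $A_s \subseteq X^2$, for $s \in \Sigma$. Its \defn{underlying graph} $G$ joins distinct $x,y \in X$ whenever $(x,y)$ or $(y,x)$ belongs to some $A_s$. Its \defn{derived graph} $\widetilde G$ has vertex set $X \times Q$, with an undirected edge between
\[
(x,v) \quad\text{and}\quad (y,sv) \qquad\text{for all $s \in \Sigma$, $(x,y) \in A_s$, and $v \in Q$}.
\]
Loops are ignored. We do not require the labels to multiply to $1$ around cycles of $G$, and an edge of $G$ may carry several labels. Let $\widetilde G_L$ be the subgraph of $\widetilde G$ induced on $X \times W_L$, and put
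\[
N(L) := \sup\{|K| \mid K \text{ is a connected component of } \widetilde G_L\}.
\]
Note that if $N(1) < \infty$, then $G$ has bounded degree. As usual, $\log^* q$ denotes the number of times that $\log_2$ must be applied to $q$ to reach a number $\le 1$.

\begin{theorem}
\label{thm:volt}
Let $Q$ be virtually nilpotent, and let $G$ be the underlying graph of a Borel voltage graph over $(Q,\Sigma)$. Suppose $N(L) < \infty$ for all $L$, and $\log^* N(L) = o(L)$. Then $\asdimB(G) < \infty$.
\end{theorem}

The rest of this section contains the proof. Fix $r \ge 1$. Lemma~\ref{lm:local} in the appendix gives a constant $C$, depending only on $Q$, $\Sigma$ and $r$, such that for every $q \ge 2$, we may assign to each function $c : Q \to \{0,\dotsc,q-1\}$ a set $S(c) \subseteq Q$ with the following properties:
\begin{enumerate}
\item[(A)] if $v,w \in S(c)$ and $d(v,w) \le r$, then $c(v) = c(w)$;
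\item[(B)] every element of $Q$ is within distance $r$ of $S(c)$;
\item[(C)] if $c(vu) = c'(v'u)$ whenever $|u| \le C(1+\log^* q)$, then $v \in S(c) \iff v' \in S(c')$.
\end{enumerate}
We will use this with
\[
q := N(L)\,|W_L| + 1, \qquad t := C(1+\log^* q).
\]
Since $|W_L|$ grows polynomially and $\log^* N(L) = o(L)$, we have $t = o(L)$. So we may fix $L$ such that
\begin{equation}
\label{eq:L}
L \ge t + 3r.
\end{equation}

Let $\cK$ be the set of components of $\widetilde G_L$. These are the classes of a finite Borel equivalence relation, so that $\cK$ is a standard Borel space. For $x \in X$ and $v \in W_L$, let
\[
\kappa(x,v) \in \cK
\]
be the component containing $(x,v)$. Join two distinct elements of $\cK$ if their projections to $X$ intersect. This is a Borel graph of degree at most $N(L)|W_L| = q-1$, since a component projects onto at most $N(L)$ points, and each point lies in the projections of at most $|W_L|$ components. By \cite[4.6]{KST}, it has a proper Borel coloring $\chi : \cK \to \{0,\dotsc,q-1\}$. For $x \in X$, define
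\[
c_x(v) := \begin{cases} \chi(\kappa(x,v)) &\text{if $v \in W_L$}, \\ 0 &\text{otherwise}, \end{cases}
\qquad\qquad S_x := S(c_x).
\]
The map $x \mapsto c_x$ is Borel and takes finitely many values, hence the same is true of $x \mapsto S_x$.

\begin{lemma}
\label{lm:pack}
For each $x \in X$, the set $\{\kappa(x,v) \mid v \in S_x \cap W_{2r}\}$ has at most $D$ elements.
\end{lemma}
\begin{proof}
Choose one $v \in S_x \cap W_{2r}$ for each element of this set. The corresponding components are distinct, and their projections all contain $x$, so they receive distinct colors under $\chi$. Thus $c_x$ takes distinct values at the chosen elements, which are therefore at pairwise distance $> r$ by (A). So the sets $vW_{\lfloor r/2 \rfloor}$, for $v$ chosen, are disjoint subsets of $W_{3r}$. Now use \eqref{eq:doubling}.
\end{proof}

\begin{lemma}
\label{lm:transport}
Let $x,y \in X$ be at distance $\le r$ in $G$. For every $w \in S_y \cap W_r$, there is $v \in S_x \cap W_{2r}$ with $\kappa(x,v) = \kappa(y,w)$.
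\end{lemma}
\begin{proof}
Let $x = x_0, x_1, \dotsc, x_n = y$ be a path with $n \le r$. For each $1 \le i \le n$, there is $s_i \in \Sigma \cup \Sigma^{-1}$ such that $(x_{i-1},a)$ is adjacent to $(x_i,s_i a)$ in $\widetilde G$ for every $a \in Q$. Put $g := s_n \dotsm s_1$, so that $|g| \le r$. If $|a| \le L-r$, then the lifted path starting at $(x,a)$ stays in $X \times W_L$, whence
\begin{equation}
\label{eq:transport}
\kappa(y,ga) = \kappa(x,a) \qquad\text{and}\qquad c_y(ga) = c_x(a).
\end{equation}
Put $v := g^{-1}w \in W_{2r}$. For $|u| \le t$, we have $|vu| \le 2r+t \le L-r$ by \eqref{eq:L}, so that $c_y(wu) = c_x(vu)$ by \eqref{eq:transport}. Since $w \in S_y$, property (C) gives $v \in S_x$. Finally, $\kappa(y,w) = \kappa(x,v)$ by \eqref{eq:transport} with $a = v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volt}]
By (B), $S_y \cap W_r \ne \emptyset$ for every $y \in X$. Let $w(y)$ be its least element in some fixed ordering of $W_r$, and define a Borel map
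\[
\pi : X \to \cK, \qquad \pi(y) := \kappa(y,w(y)).
\]
The fiber $\pi^{-1}(K)$ is contained in the projection of $K$ to $X$, which is a $G$-connected set with at most $N(L)$ points. So the fibers of $\pi$ have diameter $< N(L)$. By Lemma~\ref{lm:transport}, the values of $\pi$ on the $r$-ball around $x$ belong to the set in Lemma~\ref{lm:pack}, so this ball meets at most $D$ fibers. Since $D$ does not depend on $r$, we conclude that $\asdimB(G) \le D-1$.
\end{proof}

\section{Commuting functions}
\label{sec:comm}

Let $\Gamma$, $P$, $M$, and the action $P \times M \curvearrowright X$ be as in Theorem~\ref{thm:intro-total}. Thus $P$ and $M$ each act on the left, their identity elements act as the identity, and the two actions commute. Define
\[
\gamma \preccurlyeq \delta \iff \delta\gamma^{-1} \in P \qquad\text{for $\gamma,\delta \in \Gamma$}.
\]
This is a preorder because $P$ is a submonoid, and any two elements are comparable because $P$ is total. Let $\approx$ be its symmetric part; we call the $\approx$-classes \defn{levels}. Note that $\gamma \preccurlyeq p\gamma$ for all $p \in P$. Also, if $\gamma \approx \delta$, then $\delta\gamma^{-1}$ is invertible in $P$, hence acts bijectively on $X$.

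\subsection{Subgraphs of bounded degree}

Fix finite sets $P_0 \subseteq P$ and $M_0 \subseteq M$, Borel sets $V_p \subseteq X$ for $p \in P_0$, and an integer $m \ge 1$, such that each $p \in P_0$ is at most $m$-to-one on $V_p$, and each $b \in M_0$ is at most $m$-to-one on $X$. Let $G$ be the graph on $X$ joining
\[
x \text{ to } p \cdot x \quad (p \in P_0,\ x \in V_p), \qquad\qquad x \text{ to } b \cdot x \quad (b \in M_0,\ x \in X).
\]
No invariance is required of the sets $V_p$.

\begin{proposition}
\label{thm:subgraph}
$G$ has bounded degree and finite Borel asymptotic dimension.
\end{proposition}

To prove this, we regard $G$ as the underlying graph of a voltage graph over the finitely generated virtually nilpotent group
\[
Q := \langle P_0 \rangle \times \Z^{M_0}, \qquad \Sigma := \{(p,0) \mid p \in P_0\} \cup \{(1,e_b) \mid b \in M_0\},
\]
where $\langle P_0 \rangle$ is the subgroup of $\Gamma$ generated by $P_0$, and the $e_b$ are the standard basis vectors. Namely, $A_{(p,0)}$ is the graph of the restriction of $p$ to $V_p$, and $A_{(1,e_b)}$ is the graph of $b$. Writing vertices of $\widetilde G$ as triples $(x,\gamma,n)$, the edges are of two types:
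\begin{enumerate}
\item[(I)] between $(x,\gamma,n)$ and $(p \cdot x,\, p\gamma,\, n)$, for $p \in P_0$ and $x \in V_p$;
\item[(II)] between $(x,\gamma,n)$ and $(b \cdot x,\, \gamma,\, n+e_b)$, for $b \in M_0$.
\end{enumerate}
By the level of a vertex $(x,\gamma,n)$, we mean that of $\gamma$.

Fix $L$. For $(\gamma,n) \in W_L$, we have $|n_b| \le L$ for all $b \in M_0$, so that we may put
\[
\overline n := \prod_{b \in M_0} b^{L-n_b} \in M.
\]
This element acts by a function which is at most $m^{2L|M_0|}$-to-one. For $\delta \in \Gamma$ and a vertex $(x,\gamma,n)$ of $\widetilde G_L$ with $\gamma \preccurlyeq \delta$, put
\[
\theta_\delta(x,\gamma,n) := (\delta\gamma^{-1}) \cdot \overline n \cdot x \in X.
\]
Here we use that the elements of $P$ act on all of $X$, and not only on the sets $V_p$.

\begin{lemma}
\label{lm:theta}
If $\theta_\delta$ is defined at both endpoints of an edge of $\widetilde G_L$, then it takes the same value at both.
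\end{lemma}
\begin{proof}
For an edge of type (I), we have $\delta\gamma^{-1}p^{-1} \in P$ by assumption. Since $p$ commutes with $\overline n$,
\[
\theta_\delta(p \cdot x, p\gamma, n) = (\delta\gamma^{-1}p^{-1}) \cdot p \cdot \overline n \cdot x = \theta_\delta(x,\gamma,n).
\]
For an edge of type (II), use that $\overline{n+e_b}\; b = \overline n$ in $M$.
\end{proof}

\begin{lemma}
\label{lm:size}
Put $a := |W_L|\, m^{2L|M_0|}$. Every component $K$ of $\widetilde G_L$ satisfies
\[
|K| \le a\,(1 + am|P_0|)^{|W_L|}.
\]
\end{lemma}
\begin{proof}
Partition $K$ by levels, as $K = K_1 \sqcup \dotsb \sqcup K_\ell$ with each $K_j$ nonempty and the levels strictly decreasing in $j$. Then $\ell \le |W_L|$. Let $\delta_j \in \Gamma$ belong to the level of $K_j$, and put $K_{<j} := \bigcup_{i<j} K_i$. Thus $\theta_{\delta_j}$ is defined on $K \setminus K_{<j}$.

First, $\theta_{\delta_j}$ is at most $a$-to-one on $K_j$. Indeed, there are at most $|W_L|$ possibilities for $(\gamma,n)$. For each of them, $\delta_j\gamma^{-1}$ acts bijectively because $\gamma \approx \delta_j$, while $\overline n$ is at most $m^{2L|M_0|}$-to-one.

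Next, we bound the number of values of $\theta_{\delta_j}$ on $K_j$. The function $\theta_{\delta_1}$ is defined on the entire connected set $K$, hence is constant by Lemma~\ref{lm:theta}. So $|K_1| \le a$.

Now let $j > 1$ and $z \in K_j$. Choose a path in $K$ from $z$ to $K_1$. Let $z''$ be the first vertex of the path belonging to $K_{<j}$, and let $z'$ be the preceding vertex. The portion of the path from $z$ to $z'$ lies in $K \setminus K_{<j}$, so that
\[
\theta_{\delta_j}(z) = \theta_{\delta_j}(z')
\]
by Lemma~\ref{lm:theta}. The step from $z'$ to $z''$ strictly increases the level. Edges of type (II) preserve the level, and traversing an edge of type (I) backwards cannot increase it. Therefore
\[
z' = (x,\gamma,n), \qquad z'' = (p \cdot x, p\gamma, n) \qquad\text{for some $p \in P_0$ and $x \in V_p$}.
\]
Given $z''$ and $p$, the coordinates $\gamma$ and $n$ are determined, and there are at most $m$ choices for $x \in V_p$. Thus at most $m|P_0||K_{<j}|$ vertices can occur as $z'$, and so $\theta_{\delta_j}$ takes at most this many values on $K_j$. It follows that
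\[
|K_j| \le am|P_0|\,|K_{<j}|, \qquad\text{whence}\qquad |K_{<j+1}| \le (1+am|P_0|)\,|K_{<j}|.
\]
The claim follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:subgraph}]
By Lemma~\ref{lm:size}, each $N(L)$ is finite; in particular, $G$ has bounded degree. Since $|W_L|$ is bounded by a polynomial in $L$, the same lemma shows that $\log N(L)$ is bounded by a polynomial in $L$. So $\log^* N(L) = o(L)$, and Theorem~\ref{thm:volt} applies.
\end{proof}

\subsection{The hyperfiniteness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro-total}]
Write $P = \bigcup_k P_k$ and $M = \bigcup_k M_k$ as increasing unions of finite sets. By the Lusin--Novikov theorem \cite[18.10]{Kec}, for each $p \in P$ there is a Borel partition $X = \bigsqcup_{i \in \N} X_{p,i}$ such that $p$ is injective on each piece. Then $p$ is at most $(k+1)$-to-one on
\[
V_{p,k} := \bigcup_{i \le k} X_{p,i}.
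\]
Let $G_k$ be the graph joining $x$ to $p \cdot x$ for $p \in P_k$ and $x \in V_{p,k}$, and joining $x$ to $b \cdot x$ for $b \in M_k$ and $x \in X$. By Proposition~\ref{thm:subgraph}, each $G_k$ is locally finite and of finite Borel asymptotic dimension. The $G_k$ are increasing, and the connectedness relation of their union is the equivalence relation generated by the action. It is hyperfinite by Theorem~\ref{thm:union}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-one}]
Let $P = \N \subseteq \Z$ act by the powers of $f$, and let $M$ be the monoid of functions generated by the $g_i$. A composite of bounded-to-one functions is bounded-to-one, so Theorem~\ref{thm:intro-total} applies.
\end{proof}

Taking $P$ to be the positive cone of a countable subgroup of $\R$, and $M$ to be trivial, we also get:

\begin{corollary}
Let $\Gamma \subseteq \R$ be a countable subgroup. Let $(f_t)_{t \in \Gamma,\, t \ge 0}$ be countable-to-one Borel functions on $X$ with $f_0 = \mathrm{id}$ and $f_{s+t} = f_s \circ f_t$. Then the $f_t$ generate a hyperfinite equivalence relation. \qed
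\end{corollary}

For $\Gamma = \Q$, this relation is the increasing union of the tail equivalence relations of the functions $f_{1/n!}$. So the corollary confirms an instance of the union problem, which asks whether increasing unions of hyperfinite relations are hyperfinite.

For finite families, the bounds in Theorem~\ref{thm:intro-one} are only needed along each forward orbit, and the exceptional function may depend on the orbit. Here the \defn{forward orbit} of $x$ is the set of its images under all composites of the given functions, including the identity.

\begin{corollary}
Let $f_0, \dotsc, f_d : X \to X$ be commuting countable-to-one Borel functions. Suppose that for every $x \in X$, there are $j \le d$ and $n \in \N$ such that $|f_i^{-1}(z)| \le n$ for all $i \ne j$ and all $z$ in the forward orbit of $x$. Then the equivalence relation $E$ generated by $f_0, \dotsc, f_d$ is hyperfinite.
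\end{corollary}
\begin{proof}
Let $X_{j,n}$ be the set of $x$ for which the given $j$ and $n$ work. It is Borel and closed under each $f_i$. Two points are $E$-equivalent iff their forward orbits meet, so $E|X_{j,n}$ is generated by the restrictions of the $f_i$ to $X_{j,n}$. It is therefore hyperfinite by Theorem~\ref{thm:intro-one}. A countable Borel equivalence relation which is hyperfinite on a Borel complete section is hyperfinite \cite[5.2]{DJK}, so $E$ is hyperfinite on the saturation of $X_{j,n}$. These countably many invariant Borel sets cover $X$, whence $E$ is hyperfinite.
\end{proof}

\subsection{Two unbounded functions}

We end by showing that the totality of $P$ cannot be dropped from Proposition~\ref{thm:subgraph}.

\begin{remark}
\label{rmk:fail}
Let $H$ be a finite $3$-regular bipartite graph. Let $X_H$ consist of the edges of $H$, the vertices of $H$, and one further point $z_H$. Let $f$ and $g$ send each edge to its left and right endpoint respectively, and send every other point to $z_H$. Then $f$ and $g$ commute, since both composites are constant.

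Let $X$ be the disjoint union of the $X_H$, as $H$ ranges over a family of expanders. We obtain an action of $\N^2$ on $X$ by finite-to-one functions. Both generators are $3$-to-one on the set $V$ of edges. But the graph generated by $f|V$ and $g|V$ consists of isolated points and the subdivided expanders, hence has infinite asymptotic dimension.

The equivalence relation in this example has finite classes. So the example says nothing against the hyperfiniteness of countable-to-one actions of $\N^2$, which we leave open.
\end{remark}

\appendix

\section{A local algorithm}

Here we prove the fact used in Section~\ref{sec:volt}. It is the usual construction of a maximal independent set by color reduction, due to Cole--Vishkin \cite{CV} and Goldberg--Plotkin--Shannon \cite{GPS}. We apply it to the graph of nearby pairs \emph{having different colors}, which is what allows us to dispense with freeness.

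\begin{lemma}
\label{lm:local}
Let $Q$ be a group with a finite generating set, and let $r \ge 1$. There is a constant $C$ such that for every $q \ge 2$, there is an assignment $c \mapsto S(c) \subseteq Q$, defined for all $c : Q \to \{0,\dotsc,q-1\}$, which satisfies (A), (B), (C) from Section~\ref{sec:volt}.
\end{lemma}
\begin{proof}
Say that $v,w \in Q$ \defn{conflict} if $d(v,w) \le r$ and $c(v) \ne c(w)$. Call a function on $Q$ \defn{proper} if it takes different values at any two conflicting elements. Thus $c$ itself is proper.

Given a proper $h : Q \to \{0,1\}^\ell$, define $h'(v) := (h'_s(v))_{s \in W_r}$ as follows. If $v$ and $vs$ do not conflict, put $h'_s(v) := *$. Otherwise, let $j$ be the first coordinate at which $h(v)$ and $h(vs)$ differ, and put
\[
h'_s(v) := (j,\, h(v)_j).
\]
We claim that $h'$ is proper. Suppose $v$ conflicts with $w = vs$, and let $j$ be as above. Then $h'_s(w)$ is either $*$, or of the form $(j',h(w)_{j'})$. If $j' = j$, then its second entry differs from $h(v)_j$. So in all cases $h'_s(w) \ne h'_s(v)$, proving the claim.

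The function $h'$ takes values in a set of size $(2\ell+1)^{|W_r|}$. By a fixed encoding, we regard these values as binary strings of length
\[
\varphi(\ell) := \lceil |W_r| \log_2(2\ell+1) \rceil.
\]
Choose $\ell_0 \ge 2$ such that $\varphi(\varphi(\ell)) \le \log_2 \ell$ for all $\ell > \ell_0$. Start with $c$, encoded by strings of length $q$, and apply the operation $h \mapsto h''$ as long as the length exceeds $\ell_0$. This stops after at most $\log^* q$ applications. We obtain a proper function $h$ with at most $2^{\ell_0}$ values.

Now go through the possible values of $h$ in a fixed order. At the round for a given value, add to $S(c)$ every $v$ with that value which does not conflict with an element added in an earlier round. Elements added in the same round do not conflict, since $h$ is proper. So no two elements of $S(c)$ conflict, which is (A). Every element outside $S(c)$ conflicts with an element of $S(c)$, which gives (B).

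The whole procedure has at most $2\log^* q + 2^{\ell_0}$ rounds. In each round, the new data at $v$ are a fixed function of the old data at the points $vs$, for $s \in W_r$. Hence, whether $v \in S(c)$ is a fixed function of the values $c(vu)$ with $|u| \le (2\log^* q + 2^{\ell_0})\,r$. This gives (C), with $C := 2^{\ell_0} r$.
\end{proof}

\end{document}
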